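# Subexponential-Time Approximation of QAC⁰ Output Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** QAC⁰ consists of constant-depth quantum circuits with one-qubit gates and Toffoli gates of unbounded arity. For gates of bounded arity, Coudron, Gullans, Nelson, Rajakumar and Tan recently showed that output probabilities can be estimated classically in polynomial time. With large gates, a single output qubit may depend on the whole circuit, and light-cone arguments no longer apply.

We give a deterministic algorithm that estimates any output probability or marginal of an $n$-qubit QAC⁰ circuit within additive error $\varepsilon$ in time $(n/\varepsilon)^{n^{o(1)}}$. Consequently, every decision problem solved by uniform polynomial-size QAC⁰ circuits can be solved classically in time $2^{n^{o(1)}}$, so these circuits give no exponential speedup for such problems. If only a constant number of gates are large, the running time can be made polynomial. The latter algorithm adapts the interpolation scheme that Yao, Yin and Zhang developed for quantum partition functions.

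## 1. Introduction

For a set $G$ of qubits, let $CZ_G=I-2|1\cdots1\rangle\langle1\cdots1|_G$. Up to Hadamard gates, this is a Toffoli gate on $G$. A *QAC circuit of depth $d$* on $n$ qubits is a unitary

$$U=V_dR_d\cdots V_1R_1V_0, \tag{1}$$

where each $V_t$ is a tensor product of one-qubit unitaries and each $R_t$ is a possibly empty product of gates $CZ_G$ on disjoint sets $G$. The number $n$ counts all ancillas, and a classical input is absorbed into $V_0$. Constant depth and polynomial size define the class QAC⁰ [Moo99, GHMP02].

A *product projector* is an operator $\Pi=\bigotimes_{j\in T}\pi_j$, where $T\subseteq[n]$ and each $\pi_j$ is a rank-one projector on qubit $j$. We study the quantity

$$p_U(\Pi)=\langle0^n|U^\dagger\Pi U|0^n\rangle. \tag{2}$$

Acceptance probabilities, probabilities of output strings and marginals all have this form.

A basic question about shallow circuits is whether estimating (2) can give a quantum advantage. For gates of bounded arity the answer is known. Bravyi, Gosset and Movassagh [BGM21] gave an $e^{\widetilde O(\sqrt n)}$-time algorithm. Bravyi, Gosset and Liu [BGL24] improved this to quasi-polynomial time, and Coudron et al. [CGN+26] to polynomial time. Modest extensions of that model are much more powerful. Unbounded fan-out gates allow the quantum part of Shor's algorithm to run in constant depth [HŠ05]. Measurement feedback allows a one-qubit expectation value to encode discrete logarithms [WZZ+26].

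QAC⁰ lies between these cases. It can approximate fan-out on polylogarithmically many qubits [Ros21], and it performs verifiable sampling tasks that are conjectured to be classically hard [Ghe26]. On the other hand, OpenAI [OAI26] recently proved Moore's conjecture that it cannot compute parity. That lower bound is not by itself a simulation, because a classical preprocessor may compile the whole instance into the gates.

The best general route to a simulation that we know of is the low-degree approximation of Anshu, Dong, Ou and Yao [ADOY25]. Its degree is $n^{1-c_d}$ for a constant $c_d>0$, which leads to time $\exp(n^{1-c_d})$ up to logarithmic factors in the exponent. With polynomially many ancillas this is still exponential in the input length. This leaves the question of whether QAC⁰ can give an exponential speedup for a decision problem.

### 1.1. Our results

We show that it cannot.

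**Theorem 1.1** (Theorem 3.2, informal). *For every constant depth, a deterministic algorithm estimates $p_U(\Pi)$ within additive error $\varepsilon$ in time $(n/\varepsilon)^{n^{o(1)}}$, for every QAC circuit $U$ and every product projector $\Pi$.*

There is no restriction on the connectivity, on the number or size of the large gates, or on the number of measured qubits. Section 5 derives the following consequences.

- Decision problems solved by uniform QAC⁰ lie in $\mathrm{DTIME}(2^{n^{o(1)}})$.
- Within the same time bound, one can find the heavy outputs of a peaked QAC⁰ circuit and sample from its output distribution.

When few gates are large, we obtain polynomial time. The case with no large gates is the theorem of [CGN+26].

**Theorem 1.2** (Theorem 3.3, informal). *For constant-depth circuits in which all but $O(1)$ gates have bounded arity, $p_U(\Pi)$ can be estimated within additive error $\varepsilon$ in time $\mathrm{poly}(n/\varepsilon)$.*

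Theorem 1.2 adapts the algorithm of Yao, Yin and Zhang [YYZ22], which builds on Barvinok [Bar16] and on Patel and Regts [PR17]. It expands a quantum partition function with a tensorized measurement around infinite temperature. The low-order Taylor coefficients are computed as sums over small subsets, and a holomorphic change of variable carries the expansion to the target temperature.

Both of our algorithms can be described in these terms. Let $N$ count the factors of $\Pi$ that are violated. With $z=e^{-\beta}$, the polynomial

$$f(z)=\langle0^n|U^\dagger z^NU|0^n\rangle$$

is the partition function of $U^\dagger NU$ under the tensorized measurement $|0^n\rangle\langle0^n|$. The probability (2) is its zero-temperature value $f(0)$. Since additive error suffices, we interpolate $f$ itself on a region where it is bounded, and zeros in that region do no harm.

For Theorem 1.2 we use the coefficient algorithm of [YYZ22] unchanged. For Theorem 1.1 the Hamiltonian is not local. We compute its coefficients by recursion on the depth, and we bound $f$ using a localization estimate (Theorem 3.1).

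The idea behind that estimate is not ours. We recall a companion preprint to [OAI26], on "product-projection localization", which bounds the same operator norm by polynomial approximation and by exchanging the roles of two counting operators. This attribution is from memory, and we use no result from that preprint. Section 4 proves in full the version we need, which has exponentially small error at every scale. We claim no priority for that section or for the parity bound it implies. Our contribution is the simulation algorithms. The link between a heavy output and concentration of Hamming weight appears, for bounded arity, in [BGL24].

## 2. Preliminaries

We assume $n\ge3$ and set $\Lambda=\lceil\ln(49n)\rceil$. Norms are operator norms, and running times count arithmetic operations.

### 2.1. Product projectors

For $\Pi=\bigotimes_{j\in T}\pi_j$, write $\bar\pi_j=I-\pi_j$ and $\bar\pi_S=\prod_{j\in S}\bar\pi_j$. The *count* of $\Pi$ is $N_\Pi=\sum_{j\in T}\bar\pi_j$, and its eigenvalues lie in $\{0,\dots,n\}$. Square brackets denote spectral projectors, so that $\Pi=[N_\Pi=0]$. The identity is the product projector with $T=\emptyset$. We will use

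$$\binom{N_\Pi}{k}=\sum_{S\subseteq T,\ |S|=k}\bar\pi_S,\qquad z^{N_\Pi}=\sum_{k\ge0}\binom{N_\Pi}{k}(z-1)^k. \tag{3}$$

One layer of large gates turns a few-qubit observable into a short combination of product projectors.

**Lemma 2.1.** *Let $R$ be a layer of disjoint $CZ$ gates. Let $Y$ be Hermitian, supported on a set $S$ of $k$ qubits, with $\|Y\|\le1$. Then $RYR=\sum_a c_a\Pi_a$, with at most $24^k$ product projectors $\Pi_a$ and real coefficients $|c_a|\le1$. This expansion can be computed in time $2^{O(k)}n$.*

*Proof.* Gates disjoint from $S$ cancel. Let $\mathcal A$ be the set of the remaining gates, so $|\mathcal A|\le k$. For $G\in\mathcal A$, let $F_G$ be the all-ones projector on $G\setminus S$. Then

$$CZ_G=I\otimes(I-F_G)+CZ_{G\cap S}\otimes F_G.$$

For $\mathcal B\subseteq\mathcal A$, put $R_{\mathcal B}=\prod_{G\in\mathcal B}CZ_{G\cap S}$. We obtain

$$RYR=\sum_{\mathcal B\subseteq\mathcal A}R_{\mathcal B}YR_{\mathcal B}\otimes\prod_{G\in\mathcal B}F_G\prod_{G\in\mathcal A\setminus\mathcal B}(I-F_G).$$

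Expanding the last product gives at most $3^k$ terms. Each is $\pm R_{\mathcal B}YR_{\mathcal B}$ tensored with a product projector outside $S$. The operator $R_{\mathcal B}YR_{\mathcal B}$ is a combination of $4^k$ Pauli strings on $S$, with real coefficients of modulus at most 1. Each Pauli string is a signed sum of at most $2^k$ product projectors. ∎

### 2.2. Basic facts about polynomials

The next lemma is a simple form of the approximation of the AND function in [KLS96, BCWZ99]. It is proved in Appendix A.

**Lemma 2.2.** *Let $a\ge1$ and $1\le W\le n$ be integers. There is a real polynomial $r$ of degree $K\le2\Lambda\sqrt{aW}$ with the following properties.*

1. *$r(0)=1$, and $|r(x)|\le e^{-a}$ for $x=1,\dots,W$.*
2. *$r(x)=\sum_{k=0}^Kr_k\binom xk$ with $|r_k|\le2^k$.*

### 2.3. Approximation of bounded functions

Let $\mathbb D$ be the open unit disc. Cauchy's estimate gives the truncation bound on which Barvinok's method rests.

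**Lemma 2.3** ([Bar16]; [YYZ22, Lemma 2.3]). *If $g(u)=\sum_kg_ku^k$ satisfies $|g|\le M$ on $\mathbb D$, then for $u\in\mathbb D$,*

$$\Big|g(u)-\sum_{k\le K}g_ku^k\Big|\le\frac{M|u|^{K+1}}{1-|u|}.$$

A change of variable lets us expand around any point of the disc.

**Lemma 2.4** (interpolation). *Let $0<z_0<R$ and $c=z_0/R$. For every $K$ there are numbers $\theta_0,\dots,\theta_K\in[0,1]$, computable from $c$ in time $\mathrm{poly}(K)$, with the following property. If a polynomial $f(z)=\sum_kf_k(z-z_0)^k$ satisfies $|f(z)|\le M$ for $|z|\le R$, then*

$$\Big|f(0)-\sum_{k=0}^K\theta_k(-z_0)^kf_k\Big|\le\frac{Mc^{K+1}}{1-c}.$$

The proof is also in Appendix A.

## 3. Approximation of Output Probabilities

For $w\ge0$, define

$$\lambda_d(w)=\sup\big\|[N_Q>w]\;UPU^\dagger\;Q\big\|, \tag{4}$$

where $U$ ranges over depth-$d$ circuits on $n$ qubits and $P,Q$ range over product projectors. This measures how many factors of $Q$ an evolved product projector can violate when it acts on a state that satisfies all of them. Note that $\lambda_d(w)=0$ for $w\ge n$.

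**Theorem 3.1** (localization). *For every fixed $d\ge1$ there is an explicit integer $B_d\le n$ with*

$$\ln B_d=O\big((\ln n)^{1-2^{-d}}(\ln\ln n)^{2^{-d}}\big)$$

*such that $\lambda_d(B_d\ell)\le e^{-\ell}$ for all real $\ell\ge1$.*

We prove this in Section 4. The algorithm needs only the following special case. Take $P=|0^n\rangle\langle0^n|$ and $\psi=U|0^n\rangle$, so that the norm in (4) equals $\|[N_Q>w]\psi\|\,\|Q\psi\|$. If $N_Q$ is measured in the state $\psi$, then

$$\Pr[N_Q>w]\cdot\Pr[N_Q=0]\le e^{2-2w/B_d}\qquad\text{for all }w\ge0. \tag{5}$$

For $w<B_d$ this is trivial, since the right side exceeds 1. The bound also holds for circuits of smaller depth, because layers may be empty.

**Theorem 3.2** (efficient $\varepsilon$-approximation). *Fix $d\ge1$. There is a deterministic algorithm that takes a depth-$d$ circuit $U$ on $n$ qubits, a product projector $\Pi$ and $\varepsilon\in(0,1)$, and outputs $\hat p$ with $|\hat p-p_U(\Pi)|\le\varepsilon$. It runs in time $(n/\varepsilon)^C$, where*

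$$C=O\big((B_d\ln n)^d\big)=\exp\!\Big(O\big((\ln n)^{1-2^{-d}}(\ln\ln n)^{2^{-d}}\big)\Big)=n^{o(1)}.$$

*Proof.* Write $B=B_d$. Let $\psi_0=V_0|0^n\rangle$ and $\psi_t=V_tR_t\psi_{t-1}$. By recursion on $t\le d$, we construct a procedure $\mathsf{Est}_t(\Pi,\varepsilon)$ that estimates $\langle\psi_t|\Pi|\psi_t\rangle$ within $\varepsilon$. For $t=0$ the state is a product state, and the value is computed exactly in time $O(n)$.

Let $t\ge1$, and number the factors of $\Pi$ as $\pi_1,\dots,\pi_m$. For $0\le i\le m$, define

$$N_i=\sum_{j\le i}\bar\pi_j,\qquad f_i(z)=\langle\psi_t|z^{N_i}|\psi_t\rangle,\qquad p_i=f_i(0).$$

Then $1=p_0\ge p_1\ge\dots\ge p_m$, and $p_m$ is the value we want. We first show how to estimate $p_i$ within $\varepsilon/4$, assuming that $p_{i-1}\ge\varepsilon/4$.

*A region on which $f_i$ is bounded.* By (5),

$$\mathbf E\big[e^{N_{i-1}/B}\big]=1+\int_0^\infty\frac{e^{w/B}}{B}\Pr[N_{i-1}>w]\,dw\le1+\frac{e^2}{p_{i-1}}.$$

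Put $R=1+1/B$, so that $R\le\min\{2,e^{1/B}\}$. The operators $N_i$ and $N_{i-1}$ commute, and $N_i\le N_{i-1}+1$. Hence, for $|z|\le R$,

$$|f_i(z)|\le R\,\mathbf E\big[R^{N_{i-1}}\big]\le2\,(1+4e^2/\varepsilon)\le64/\varepsilon.$$

*Truncation.* Apply Lemma 2.4 with $z_0=1$, so that $1-c=1/(B+1)$, and with

$$K=\big\lceil(B+1)\ln\big(512(B+1)/\varepsilon^2\big)\big\rceil.$$

The Taylor coefficients of $f_i$ at $1$ are given by (3). Therefore

$$\Big|\,p_i-\sum_{S\subseteq[i],\ |S|\le K}(-1)^{|S|}\theta_{|S|}\langle\psi_t|\bar\pi_S|\psi_t\rangle\Big|\le\frac{64(B+1)}{\varepsilon}\,e^{-(K+1)/(B+1)}\le\frac\varepsilon8. \tag{6}$$

*Computing the coefficients.* The operator $Y=V_t^\dagger\bar\pi_SV_t$ is a projector supported on $S$, and

$$\langle\psi_t|\bar\pi_S|\psi_t\rangle=\langle\psi_{t-1}|R_tYR_t|\psi_{t-1}\rangle.$$

There are at most $(n+1)^K$ sets $S$ in (6). By Lemma 2.1, the sum in (6) is thus a combination of at most $H=(24(n+1))^K$ expectations of product projectors in $\psi_{t-1}$. All coefficients have modulus at most 1. Estimate each expectation by $\mathsf{Est}_{t-1}$ with error $\varepsilon'=\varepsilon/(8H)$. The resulting value $\hat p_i$ satisfies $|\hat p_i-p_i|\le\varepsilon/4$.

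*The procedure.* Compute $\hat p_1,\hat p_2,\dots$ in order.

- If $\hat p_i<\varepsilon/2$, stop and return $0$. This is correct because $p_m\le p_i<3\varepsilon/4$.
- Otherwise $p_i\ge\varepsilon/4$, which is the hypothesis needed for the next step.

If the procedure never stops early, return $\hat p_m$. When $m=0$, return $1$.

*Running time.* Let $L=\ln(n/\varepsilon)$. Since $B\le n$, we have $K=O(BL)$. So for some $\xi=O(B\ln n)$, the procedure makes at most $nH\le e^{\xi L}$ recursive calls, does $e^{O(\xi L)}$ other work, and has $\ln(n/\varepsilon')\le\xi L$. Its running time satisfies

$$T_t(L)\le e^{O(\xi L)}\,T_{t-1}(\xi L),$$

which gives $T_d(L)\le e^{O(\xi^dL)}$. ∎

### 3.1. Circuits with few large gates

Here the connected-subgraph method of [YYZ22] applies directly.

**Theorem 3.3.** *Fix $d,k,s$. Suppose that $U$ has depth $d$ and that all but $s$ of its gates act on at most $k$ qubits. Then $p_U(\Pi)$ can be estimated deterministically within additive error $\varepsilon$ in time $\mathrm{poly}(n/\varepsilon)$.*

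We use the following case of their result.

**Theorem 3.4** ([YYZ22, Theorem 3.2], with $\alpha=1$). *Let $\mathcal G$ be a family of vertex-labeled graphs that is closed under induced subgraphs. Suppose that the entire functions*

$$F_G(u)=1+\sum_{\ell\ge1}\Big(\sum_{S\subseteq V(G)}\mu_{G[S],\ell}\Big)u^\ell,\qquad G\in\mathcal G,$$

*are multiplicative over disjoint unions. Suppose also that $\mu_{H,\ell}$ is invariant under isomorphism, vanishes when $|V(H)|>\ell$, and is computable in time $\beta^\ell\,\mathrm{poly}(\ell)$. Then, for $G$ of maximum degree $\Delta$, the $\ell$-th Taylor coefficient of $\log F_G$ at $0$ can be computed in time $\widetilde O\big(|V(G)|(8e\beta\Delta)^\ell\big)$.*

**Lemma 3.5.** *Fix $b,\Delta\ge1$. Let $E_1,\dots,E_m$ be projectors, not necessarily commuting. Suppose that each is supported on at most $b$ qubits and that each support meets at most $\Delta$ others. Then the complex number*

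$$\langle0^n|(I-E_1)\cdots(I-E_m)|0^n\rangle$$

*can be estimated within $\varepsilon$ in time $\mathrm{poly}(m/\varepsilon)$.*

*Proof.* Let $G$ be the intersection graph of the supports, with vertex $v$ labeled by $(v,E_v)$. All products below are taken in increasing order. Define

$$\mu_S=\langle0^n|\prod_{v\in S}E_v|0^n\rangle,\qquad F_A(u)=\sum_{S\subseteq A}\mu_Su^{|S|}\quad(A\subseteq[m]).$$

We have $|\mu_S|\le1$. Moreover $\mu_S$ factorizes over the components of $G[S]$ and is computable in time $2^{O(b|S|)}$. So Theorem 3.4 applies, with $\mu_{G[S],\ell}=\mu_S$ if $|S|=\ell$ and $\mu_{G[S],\ell}=0$ otherwise.

Let

$$f(z)=F_{[m]}(z-1)=\langle0^n|\prod_v\big(I+(z-1)E_v\big)|0^n\rangle.$$

Our target is $f(0)$. Each factor is normal with eigenvalues in $\{1,z\}$, so $|f(z)|\le1$ for $|z|\le1$.

*Zero-freeness near $z=1$.* This is the standard induction for polymer models. A similar zero-free disc is used in [BGM21]. Let $|u|\le\eta:=1/(20\Delta)$. We show by induction on $|A|$ that

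$$|F_A/F_{A\setminus v}-1|\le\frac1{\Delta+2}\qquad\text{for all }v\in A.$$

In particular, no $F_A$ vanishes. Splitting off the component $C$ that contains $v$ gives

$$F_A=F_{A\setminus v}+\sum_C\mu_Cu^{|C|}F_{A\setminus C^+}.$$

Here $C$ ranges over the connected subsets of $A$ containing $v$, and $C^+$ is $C$ together with its neighbors. The induction hypothesis gives

$$|F_{A\setminus C^+}/F_{A\setminus v}|\le\Big(1+\frac1{\Delta+1}\Big)^{(\Delta+1)|C|}\le e^{|C|}.$$

At most $(e\Delta)^{j-1}$ connected sets of size $j$ contain $v$ [BCKL13]. Hence

$$|F_A/F_{A\setminus v}-1|\le\frac{e\eta}{1-e^2\Delta\eta}\le\frac1{3\Delta}\le\frac1{\Delta+2}.$$

Telescoping over the vertices yields $|\log f(z)|\le m$ for $|z-1|\le\eta$.

*Moving the center.* Let $\phi$ be the degree-$L$ Taylor polynomial of $\log f$ at $1$, computed by Theorem 3.4, where $2^L\ge m$. Put $z_0=1-\eta/4$. The disc $|z-z_0|\le\eta/4$ lies in both $|z|\le1$ and $|z-1|\le\eta/2$.

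On this disc, Lemma 2.3 gives $|\log f-\phi|\le m2^{-L}\le1$. Since $|f|\le1$ there, it follows that $|f-e^\phi|\le2m2^{-L}$. By Cauchy's estimate, the $j$-th Taylor coefficients of $f$ and $e^\phi$ at $z_0$ differ by at most $2m2^{-L}(4/\eta)^j$. The coefficients of $e^\phi$ are computed from the identity $(e^\phi)'=\phi'e^\phi$.

Finally, apply Lemma 2.4 with $R=M=1$. Some $K=O(\log(2/\varepsilon))$ makes the truncation error at most $\varepsilon/2$. Some $L=O(\log(2m/\varepsilon))$ then makes the error from the coefficients at most $\varepsilon/2$. The total time is $m\,2^{O(L)}$, up to logarithmic factors. ∎

*Proof of Theorem 3.3.* Order the large gates by time, and write the $a$-th one as $I-2\Pi_a$. Let $U_0$ be $U$ with the large gates deleted, and let $U_a$ be the part of $U_0$ that precedes the $a$-th large gate. Put $P_a=U_a^\dagger\Pi_aU_a$ and $P_0=U_0^\dagger\Pi U_0$. Then $U=U_0(I-2P_s)\cdots(I-2P_1)$, and so

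$$p_U(\Pi)=\langle0^n|(I-2P_1)\cdots(I-2P_s)\,P_0\,(I-2P_s)\cdots(I-2P_1)|0^n\rangle.$$

Expanding gives $4^s$ terms, whose coefficients have total modulus $9^s$.

Each $P_a$ is a product of at most $n$ factors $I-E$, where $E$ is a projector supported on a light cone of at most $k^d$ qubits. For fixed $a$, every qubit lies in at most $k^d$ of these light cones. So Lemma 3.5 applies to each term, with $b=k^d$, $\Delta=(2s+1)k^{2d}$ and error $\varepsilon/9^s$. ∎

### 3.2. A barrier to quasi-polynomial time

A polylogarithmic bound on $B_d$ would make the algorithm of Theorem 3.2 run in quasi-polynomial time for inverse-polynomial $\varepsilon$. We have not obtained such a bound. The proof in Section 4 loses a fixed factor $b$ in each round of an iteration, and it needs about $\sqrt{\ln n/\ln b}$ rounds. It remains open whether this loss is necessary.

The method also relies on the target $z=0$ lying in the interior of a region where $f$ is bounded. The expectation of the parity of the outputs is $f(-1)$, and in general this point lies on the boundary. We can estimate its magnitude (Corollary 5.3), but not its sign.

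## 4. Localization of Product Projectors

This section proves Theorem 3.1. We begin with depth zero.

**Lemma 4.1.** *For all $w\ge0$, we have $\lambda_0(w)\le2^{-w/2}$. In particular, $\lambda_0(3\ell)\le e^{-\ell}$.*

*Proof.* At depth zero, $UPU^\dagger$ is itself a product projector. So it suffices to show that $\|2^{N_Q/2}PQ\|\le1$ for all product projectors $P$ and $Q$.

This operator is a tensor product over the qubits. On a qubit where $P$ or $Q$ acts as the identity, the factor has norm at most 1. On any other qubit, let $p$ and $q$ be the two rank-one projectors, and let $c=\mathrm{Tr}(pq)$. The squared norm of the factor is $c\,(c+2(1-c))=c(2-c)\le1$. ∎

The next lemma bounds $\lambda_d$ in terms of $\lambda_{d-1}$ and of $\lambda_d$ at another threshold.

**Lemma 4.2.** *For $d\ge1$, every integer $a\ge1$, and all real $W\ge1$ and $w\ge0$,*

$$\lambda_d(w)\le2e^{-a}+e^{2\Lambda^2\sqrt{aW}}\big(e^a\lambda_d(W)+\lambda_{d-1}(w)\big).$$

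We first show how it implies the theorem.

*Proof of Theorem 3.1.* Set $B_0=3$, which is valid by Lemma 4.1. Suppose that $\lambda_{d-1}(B_{d-1}\ell)\le e^{-\ell}$ for all $\ell\ge1$. Put $A=64\Lambda^4$ and $b=AB_{d-1}$.

We claim that for $\rho,\ell\ge1$ and $\ell'=A\rho\ell$,

$$\lambda_d(\rho\ell')\le e^{-\ell'}\quad\Longrightarrow\quad\lambda_d(b\rho\ell)\le e^{-\ell}. \tag{7}$$

To see this, apply Lemma 4.2 with

$$a=\lceil\ell\rceil+2\le4\ell,\qquad W=\rho\ell',\qquad w=B_{d-1}\ell'=b\rho\ell.$$

Then $2\Lambda^2\sqrt{aW}\le4\Lambda^2\sqrt A\,\rho\ell=\ell'/2$ and $2a\le\ell'/2$. Both $\lambda_d(W)$ and $\lambda_{d-1}(w)$ are at most $e^{-\ell'}$. Therefore

$$\lambda_d(w)\le2e^{-a}+e^{a-\ell'/2}+e^{-\ell'/2}\le4e^{-a}\le e^{-\ell}.$$

Next we show, by induction on $j\ge0$, that

$$\lambda_d(b^j\ell)\le e^{-\ell}\qquad\text{whenever }\ \ell\ge\max\{1,\ n\,b^{-j(j-1)/2}\}. \tag{8}$$

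For $j=0$ we have $\ell\ge n$, so the left side is zero. Now suppose that $\ell$ satisfies the condition for $j+1$. Then $\ell'=Ab^j\ell$ satisfies the condition for $j$, and (7) with $\rho=b^j$ completes the step.

Let $J$ be the least positive integer with $b^{J(J-1)/2}\ge n$. Then $J\le2+\sqrt{2\ln n/\ln b}$, and (8) with $j=J$ holds for all $\ell\ge1$. Since $\lambda_d(n\ell)=0$, we may take $B_d=\min\{n,b^J\}$. This satisfies

$$\ln B_d\le2\ln b+\sqrt{2\ln n\,\ln b}.$$

Finally, $\ln b=\ln B_{d-1}+O(\ln\ln n)=O(\ln n)$. Hence

$$\ln B_d=O\Big(\sqrt{\ln n\,(\ln B_{d-1}+\ln\ln n)}\Big),$$

and the stated bound follows by induction on $d$. ∎

*Proof of Lemma 4.2.* Replacing $W$ by $\min\{\lfloor W\rfloor,n\}$ leaves $\lambda_d(W)$ unchanged and does not increase the right side. So we may assume that $W$ is an integer and $W\le n$. Let $r$ be the polynomial of Lemma 2.2, and let $K$ be its degree.

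Fix $U,P,Q$ as in (4), and write

$$\widetilde P=UPU^\dagger,\qquad D=UN_PU^\dagger,\qquad M=N_Q.$$

Then $\widetilde P=[D=0]$. We must bound $\|[M>w]\widetilde PQ\|$.

*Step 1: a polynomial in $D$ involves one layer fewer.* Write $U=U'R_1V_0$, where $U'$ has depth $d-1$. By (3),

$$r(D)=\sum_{k\le K}r_k\sum_{|S|=k}U'\,R_1\big(V_0\bar\pi_SV_0^\dagger\big)R_1\,U'^\dagger,$$

where $S$ ranges over sets of factors of $P$. By Lemma 2.1, $r(D)$ is a linear combination of operators $U'\Pi U'^\dagger$ with $\Pi$ a product projector. The total modulus of the coefficients is at most

$$\sum_{k\le K}2^k\binom nk24^k\le(49n)^K\le e^{\Lambda K}.$$

Hence

$$\|[M>w]\,r(D)\,Q\|\le e^{\Lambda K}\lambda_{d-1}(w). \tag{9}$$

*Step 2: exchanging the two projectors.* The circuit $U^\dagger$ also has depth $d$. Applying (4) to it, with the roles of $P$ and $Q$ exchanged, gives

$$\|[D>W]\,Q\widetilde P\|=\|[N_P>W]\,U^\dagger QU\,P\|\le\lambda_d(W). \tag{10}$$

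Let $\Gamma$ be the spectral projector of $Z=Q\widetilde PQ$ onto the eigenvalues that are at least $e^{-2a}$. Then $\Gamma=Q\Gamma$, and

$$\|\widetilde P(Q-\Gamma)\|\le e^{-a}. \tag{11}$$

Put $X=\widetilde PZ^{-1}\Gamma$, where the inverse is taken on the range of $\Gamma$. Then $Q\widetilde PX=\Gamma$ and $X^\dagger X=Z^{-1}\Gamma$, so $\|X\|\le e^a$. Together with (10), this gives

$$\|[D>W]\,\Gamma\|\le e^a\lambda_d(W). \tag{12}$$

*Step 3: approximating $\widetilde P$ on the range of $\Gamma$.* The operator $\widetilde P-r(D)$ is a function of $D$. It vanishes at $0$ and has modulus at most $e^{-a}$ on $\{1,\dots,W\}$. At every other eigenvalue of $D$, its modulus is at most $\sum_{k\le K}2^k\binom nk\le e^{\Lambda K}$. By (12),

$$\|(\widetilde P-r(D))\,\Gamma\|\le e^{-a}+e^{\Lambda K}e^a\lambda_d(W). \tag{13}$$

Now decompose

$$\widetilde PQ=\widetilde P(Q-\Gamma)+(\widetilde P-r(D))\,\Gamma+r(D)\,Q\,\Gamma.$$

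Multiply on the left by $[M>w]$, and bound the three terms by (11), (13) and (9) respectively. The lemma follows because $\Lambda K\le2\Lambda^2\sqrt{aW}$. ∎

## 5. Applications

We first turn to decision problems. The circuit may be produced from the instance by an arbitrary polynomial-time classical algorithm.

**Corollary 5.1.** *Suppose that a polynomial-time algorithm maps each instance $x$ of a promise problem to a constant-depth QAC circuit with Gaussian rational entries. Suppose that the first output qubit gives the correct answer with probability at least $1/2+1/\mathrm{poly}(|x|)$. Then the problem can be solved in deterministic time $2^{|x|^{o(1)}}$.*

*Proof.* Apply Theorem 3.2 to the first qubit, with $n$ and $1/\varepsilon$ polynomial in $|x|$. Apart from choosing integer parameters, the algorithm uses only field operations and comparisons. Its recursion has constant depth, so exact rational arithmetic costs a polynomial overhead. ∎

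Gaussian rational unitaries are dense among one-qubit gates, so efficiently computable gates can be rounded to this form. As an example, if factoring has no $2^{n^{o(1)}}$-time classical algorithm, then QAC⁰ cannot decide it, even with polynomial-time classical preprocessing.

A circuit is *peaked* if some output string has inverse-polynomial probability. Such circuits have been proposed as a source of verifiable quantum advantage, and [BGL24] simulates them at constant depth and bounded arity. The next result covers unbounded arity.

**Corollary 5.2.** *Fix $d$, and let $\nu$ be the output distribution of a depth-$d$ circuit.*

1. *In time $(n/\varepsilon)^{n^{o(1)}}$, one can produce a list that contains every $x$ with $\nu(x)\ge\varepsilon$ and no $x$ with $\nu(x)<\varepsilon/2$.*
2. *If $\max_x\nu(x)\ge\varepsilon$, then in time $(n/(\varepsilon\delta))^{n^{o(1)}}$ one can write down a distribution within total variation distance $\delta$ of $\nu$.*

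*Proof.* For the first part we use the standard search over prefixes, as in [SV13]. Extend the prefixes one bit at a time and estimate each marginal within $\varepsilon/4$. Keep a prefix if its estimate is at least $3\varepsilon/4$. At most $2/\varepsilon$ prefixes survive at each length, so $O(n/\varepsilon)$ calls to Theorem 3.2 suffice.

For the second part, take $x^*$ from the list and apply (5) with $Q=|x^*\rangle\langle x^*|$. Put

$$w=\big\lceil B_d\big(1+\ln(8/(\varepsilon\delta))\big)\big\rceil.$$

The strings at Hamming distance greater than $w$ from $x^*$ have total mass at most $\delta/4$. Estimate the probability of every other string within $\delta/(4(n+1)^w)$, and replace negative estimates by zero. The resulting vector is within $\delta/2$ of $\nu$ in $\ell_1$-norm, so normalizing it gives the required distribution. The time bound follows from Theorem 3.2 and $B_d=n^{o(1)}$. ∎

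The reduction from mean values to output probabilities in [BGM21, BGL24] also carries over.

**Corollary 5.3.** *Fix $d$. Let $U$ have depth $d$, and let $O_1,\dots,O_n$ be one-qubit operators of norm at most 1. Then*

$$\big|\langle0^n|U^\dagger(O_1\otimes\cdots\otimes O_n)U|0^n\rangle\big|$$

*can be estimated within $\varepsilon$ in time $(n/\varepsilon)^{n^{o(1)}}$.*

*Proof.* Dilate each $O_j$ to a two-qubit unitary using a fresh ancilla. Every two-qubit unitary can be implemented with three $CZ$ gates and one-qubit gates. So the square of the quantity above is the probability of the all-zero output of a circuit of depth $2d+3$ on $2n$ qubits. Estimate this probability within $\varepsilon^2$, round it up to zero if it is negative, and take the square root. ∎

## References

- [ADOY25] A. Anshu, Y. Dong, F. Ou, P. Yao. On the computational power of QAC⁰ with barely superlinear ancillae. STOC 2025.
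- [Bar16] A. Barvinok. *Combinatorics and Complexity of Partition Functions*. Springer, 2016.
- [BCKL13] C. Borgs, J. Chayes, J. Kahn, L. Lovász. Left and right convergence of graphs with bounded degree. *Random Structures & Algorithms* 42, 2013.
- [BCWZ99] H. Buhrman, R. Cleve, R. de Wolf, C. Zalka. Bounds for small-error and zero-error quantum algorithms. FOCS 1999.
- [BGL24] S. Bravyi, D. Gosset, Y. Liu. Classical simulation of peaked shallow quantum circuits. STOC 2024. arXiv:2309.08405.
- [BGM21] S. Bravyi, D. Gosset, R. Movassagh. Classical algorithms for quantum mean values. *Nature Physics* 17, 2021.
- [CGN+26] M. Coudron, M. J. Gullans, J. Nelson, J. Rajakumar, S. J. S. Tan. Polynomial-time additive-error estimation of output probabilities for shallow quantum circuits. arXiv:2610.02146.
- [Ghe26] A. Gheorghiu. Verifiable quantum advantage in extremely low depth. arXiv:2609.01448.
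- [GHMP02] F. Green, S. Homer, C. Moore, C. Pollett. Counting, fanout, and the complexity of quantum ACC. *Quantum Information & Computation* 2, 2002.
- [HŠ05] P. Høyer, R. Špalek. Quantum fan-out is powerful. *Theory of Computing* 1, 2005.
- [KLS96] J. Kahn, N. Linial, A. Samorodnitsky. Inclusion-exclusion: exact and approximate. *Combinatorica* 16, 1996.
- [Moo99] C. Moore. Quantum circuits: fanout, parity, and counting. arXiv:quant-ph/9903046.
- [OAI26] OpenAI. Regular trajectories, pruning and quantum parity. Preprint, github.com/openai/math, September 2026.
- [PR17] V. Patel, G. Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. *SIAM Journal on Computing* 46, 2017.
- [Ros21] G. Rosenthal. Bounds on the QAC⁰ complexity of approximating parity. ITCS 2021.
- [SV13] M. Schwarz, M. Van den Nest. Simulating quantum circuits with sparse output distributions. arXiv:1310.6749.
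- [WZZ+26] Y. Wu, Y. Zhang, X. Zhang, C. Wang, X. Yuan. Quantum advantage with adaptive shallow circuits. arXiv:2608.15545.
- [YYZ22] P. Yao, Y. Yin, X. Zhang. Polynomial-time approximation of zero-free partition functions. arXiv preprint, January 2022.

## Appendix A. Region Transformation and Polynomial Approximation

*Proof of Lemma 2.4.* The function

$$h(u)=R\,\frac{c-u}{1-cu}$$

maps $\mathbb D$ onto the disc of radius $R$, with $h(0)=z_0$ and $h(c)=0$. For $k\ge1$,

$$(h(u)-z_0)^k=\Big(\frac{-R(1-c^2)u}{1-cu}\Big)^k=\big(-R(1-c^2)u\big)^k\sum_{i\ge0}\binom{k+i-1}{i}(cu)^i.$$

Hence the degree-$K$ Taylor polynomial of $f\circ h$ at $0$, evaluated at $u=c$, equals $\sum_{k\le K}\theta_k(-z_0)^kf_k$, where

$$\theta_0=1,\qquad\theta_k=(1-c^2)^k\sum_{i=0}^{K-k}\binom{k+i-1}{i}c^{2i}.$$

The full series in $i$ sums to $(1-c^2)^{-k}$, so $\theta_k\in[0,1]$. The error bound is Lemma 2.3 applied to $f\circ h$ at $u=c$. ∎

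*Proof of Lemma 2.2.* If $W\le2\Lambda\sqrt{aW}$, take $r(x)=\prod_{j=1}^W(1-x/j)$, which satisfies the first property.

Otherwise $a<W$. Let $m=\lceil\Lambda\sqrt{aW}\rceil$, let $T_m$ be the Chebyshev polynomial of degree $m$, and define

$$r(x)=\prod_{j=1}^a\Big(1-\frac xj\Big)\cdot\frac{T_m(y(x))}{T_m(y(0))},\qquad y(x)=\frac{W+a-2x}{W-a}.$$

The degree is $a+m\le(\Lambda+2)\sqrt{aW}\le2\Lambda\sqrt{aW}<W$. We have $r(0)=1$ and $r(1)=\dots=r(a)=0$.

For integers $a<x\le W$, the product has modulus $\binom{x-1}{a}\le n^a$, and $|T_m(y(x))|\le1$. Since $y(0)\ge1+2a/W$,

$$T_m(y(0))\ge\tfrac12\big(1+2\sqrt{a/W}\big)^m\ge\tfrac12e^{m\sqrt{a/W}}\ge\tfrac12(49n)^a.$$

Thus $|r(x)|\le2\cdot49^{-a}\le e^{-a}$, which is the first property.

In both cases $K\le W$, so $|r(j)|\le1$ for $j=0,\dots,K$. Newton's forward difference formula gives

$$r_k=\sum_{j=0}^k(-1)^{k-j}\binom kj\,r(j),$$

and hence $|r_k|\le2^k$. ∎
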